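\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\textbf{Optimal regularity and anomalous asymptotics for very fast diffusion equations in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $v_t=v^{1-p}\Delta v$ with zero Dirichlet data and initial data comparable to the distance function, in the range $p<-1$. The solution is unique and lies in $C^{2/(1-p)}(\ol\om)$, and this exponent is optimal. We determine its relative error from the friendly giant up to constants, at every point and for all large times. A transition occurs at $p_*=(1-\sqrt{17})/2$. For $p_*<p<-1$ the interior rate is $1/t$. For $p<p_*$ it is $t^{-\mu}$, where $\mu<1$ solves $(p^2-1)\mu^2-(p+1)\mu=2$. This exponent is independent of the domain and of the dimension, and the leading correction depends on the initial data only through their boundary slope. The same analysis gives sharp rates for logarithmic and fast diffusion with infinite boundary values, including the two-dimensional Ricci flow and the Yamabe flow on Euclidean domains.
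\end{abstract}

\section{Introduction}

Throughout, $\om\subset\R^n$, $n\ge1$, is a bounded smooth domain and $d(x)=\operatorname{dist}(x,\pa\om)$. We write $f\asymp g$ if $f/g$ lies between two positive constants. We consider
\begin{equation}\label{eq:v}
\begin{cases}
\pa_t(v^p)-p\Delta v=0&\text{in }\om\times(0,\infty),\\
v=0&\text{on }\pa\om\times(0,\infty),\\
v(\cdot,0)=v_0&\text{on }\ol\om,
\end{cases}
\end{equation}
under the non-degeneracy condition
\begin{equation}\label{eq:v0}
v_0\in C(\ol\om),\qquad v_0\asymp d .
\end{equation}

For $-1<p<0$, this problem was analyzed by Jin, Tu, Xiong and Zheng \cite{JTXZ}, using their Schauder theory \cite{JTXZ2}. They showed that $v(\cdot,t)\in C^{1,p+1}(\ol\om)$, and that $v$ approaches a separable solution in relative error at the rate $1/t$, with a faster rate after a time shift. Here we take $p<-1$, where each of these conclusions fails. In this range $v_0^p\notin L^1(\om)$, so no integrability is built into the notion of solution.

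\begin{defn}\label{def}
A classical solution of \eqref{eq:v} is a function in $C^{2,1}_{x,t}(\om\times(0,\infty))\cap C(\ol\om\times[0,\infty))$ which is positive in $\om\times[0,\infty)$ and satisfies \eqref{eq:v} pointwise.
\end{defn}

Put $\alpha=2/(1-p)\in(0,1)$. The first result concerns regularity.

\begin{thm}\label{thm:reg}
Let $p<-1$ and assume \eqref{eq:v0}. Then \eqref{eq:v} has exactly one classical solution. It satisfies
\[
v\asymp\min\{d,\ t^{-\frac1{1-p}}d^{\alpha}\}\quad\text{in }\om\times(0,\infty),
\]
and, for all $t>0$ and all integers $k\ge0$,
\[
\|\pa_t^kv(\cdot,t)\|_{C^{\alpha}(\ol\om)}\le C_k\,t^{-k-\frac1{1-p}} .
\]
The exponent is optimal: for some $v_0$ satisfying \eqref{eq:v0}, $v(\cdot,1)\notin C^{\alpha'}(\ol\om)$ for every $\alpha'>\alpha$.
\end{thm}

The friendly giant is the separable solution $U=t^{-\frac1{1-p}}S(x)$, where
\[
-\Delta S=\frac{S^p}{1-p}\quad\text{in }\om,\qquad S=0\quad\text{on }\pa\om .
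\]
One has $S\asymp d^\alpha$; see \cite{LM,GL}. So $v$ and $U$ vanish on $\pa\om$ at different orders, and they differ substantially in a layer of width $t^{1/(p+1)}$. Our second result shows that this thin layer can govern the convergence in the whole domain. Let $\mu>0$ and $\beta>0$ be defined by
\begin{equation}\label{eq:mup}
(p^2-1)\mu^2-(p+1)\mu-2=0,\qquad \beta=-(p+1)\mu .
\end{equation}
Then $\mu<1$ if and only if $p<p_*:=(1-\sqrt{17})/2$. For example, $\mu=2/3$ when $p=-2$. Set
\begin{equation}\label{eq:omega}
\omega(t)=t^{-1}\quad\text{if }\mu\ne1,\qquad \omega(t)=t^{-1}\log t\quad\text{if }\mu=1 .
\end{equation}

\begin{thm}\label{thm:asy}
Let $p<-1$, assume \eqref{eq:v0}, and let $v$ be the classical solution of \eqref{eq:v}.
\begin{enumerate}
\item[(i)] In $\om\times[2,\infty)$,
\[
1-\frac{v}{U}\asymp\min\bigl\{1,\ t^{-\mu}d^{-\beta}+\omega(t)\bigr\}.
\]
\item[(ii)] If $p_*<p<-1$, there is $A_1>0$ such that $t\,(S-t^{\frac1{1-p}}v)\to A_1S$ locally uniformly in $\om$ as $t\to\infty$.
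\item[(iii)] Let $p<p_*$, and suppose that $v_0/d$ extends to a function $a_0\in C(\ol\om)$. Then $t^{\mu}(S-t^{\frac1{1-p}}v)\to\Psi$ locally uniformly in $\om$, where $\Psi>0$ is the unique solution of
\[
-\Delta\Psi=\Bigl(\mu+\frac p{1-p}\Bigr)S^{p-1}\Psi\quad\text{in }\om,\qquad
d^{\beta-\alpha}\Psi=\kappa_p\,a_0^{-(1-p)\mu}\quad\text{on }\pa\om .
\]
The constant $\kappa_p>0$ depends only on $p$.
\end{enumerate}
\end{thm}

For $p<p_*$, no time shift of $U$ can improve the rate, since a shift changes the relative error by $O(1/t)$. The correction $\Psi$ does not see the interior values of $v_0$, and it determines the boundary slope of $v_0$. Multiplying the estimate in (i) by $S$ also gives the sharp uniform rate
\[
\|S-t^{\frac1{1-p}}v(\cdot,t)\|_{L^\infty(\om)}\asymp t^{-\frac{2}{p^2-1}}+t^{-\mu}+\omega(t),\qquad t\ge2 .
\]

The mechanism is not specific to negative exponents. With $m=1/p$, the function $u=v^p$ solves
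\begin{equation}\label{eq:u}
u_t=\operatorname{div}(u^{m-1}\nabla u)\quad\text{in }\om\times(0,\infty),\qquad u=+\infty\quad\text{on }\pa\om\times(0,\infty).
\end{equation}
We treat \eqref{eq:u} for all $-1<m<1$. In terms of $w=u^{-(1-m)/2}$ and $N=2(1+m)/(1-m)\in(0,\infty)$, it reads
\begin{equation}\label{eq:w}
w_t=w^2\Delta w-\frac N2\,w|\nabla w|^2\ \text{ in }\om\times(0,\infty),\qquad w=0\ \text{ on }\pa\om\times(0,\infty),\qquad w(\cdot,0)=w_0 .
\end{equation}
Classical solutions are understood as in Definition \ref{def}. If $N=n=2$, the metric $w^{-2}|dx|^2$ evolves by the Ricci flow. If $N=n\ge3$, it evolves by the Yamabe flow, after a constant rescaling of time. We assume
\begin{equation}\label{eq:w0}
w_0\in C(\ol\om),\qquad w_0\asymp d^\sigma,\qquad \sigma>1,\qquad (2-N)\sigma\le2 .
\end{equation}
The last condition is void for $m\ge0$. For $m<0$ it says that $v_0$ is bounded below by a multiple of $d$. The separable solution is $W=(Nt)^{-1/2}G(x)$, where
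\begin{equation}\label{eq:G}
G\Delta G=\frac N2\bigl(|\nabla G|^2-1\bigr),\quad G>0\quad\text{in }\om,\qquad G=0\quad\text{on }\pa\om .
\end{equation}
Define
\[
\cL=\frac1N\bigl(G^2\Delta+(2-N)G\nabla G\cdot\nabla\bigr),\qquad Q(\gamma)=\frac{\gamma(\gamma+N-1)}N,\qquad \nu=2(\sigma-1).
\]
Let $\beta$ be the unique positive root of the first equation below, and define $\mu$ by the second:
\begin{equation}\label{eq:mu}
Q(\beta)+\frac\beta\nu=1,\qquad \mu=\frac\beta\nu .
\end{equation}
The function $\omega$ is again given by \eqref{eq:omega}. Since $Q(\beta)=1-\mu$, there are three cases:
\begin{equation}\label{eq:cases}
\begin{array}{lll}
\mu<1&\text{if }\nu>1-N,&\text{and then }\beta>\max\{0,1-N\};\\
\mu=1&\text{if }\nu=1-N,&\text{and then }\beta=\nu=1-N;\\
\mu>1&\text{if }\nu<1-N,&\text{and then }\nu<\beta<1-N .
\end{array}
\end{equation}

\begin{thm}\label{thm:gen}
Let $N>0$ and assume \eqref{eq:w0}. Then \eqref{eq:w} has exactly one classical solution, and the following hold.
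\begin{enumerate}
\item[(i)] $1-w/W\asymp\min\{1,\ t^{-\mu}d^{-\beta}+\omega(t)\}$ in $\om\times[2,\infty)$.
\item[(ii)] If $\mu>1$, then $t(1-w/W)$ converges locally uniformly to a positive constant.
\end{enumerate}
Suppose in addition that $w_0/d^\sigma$ extends to a function $a\in C(\ol\om)$.
\begin{enumerate}
\item[(iii)] There are a function $F:(0,\infty)\to(0,1)$ and a constant $\kappa>0$, depending only on $N$ and $\sigma$, such that $\eta^\beta(1-F(\eta))\to\kappa$ as $\eta\to\infty$ and
\[
\lim_{t\to\infty}\ \sup_{\om}\Bigl|\frac wW-F\bigl(d\,(a^2t)^{1/\nu}\bigr)\Bigr|=0 .
\]
\item[(iv)] Let $\mu<1$, and let $\chi$ be the unique solution of $\cL\chi=(1-\mu)\chi$ in $\om$ with $d^\beta\chi=\kappa a^{-2\mu}$ on $\pa\om$. Then $\chi\asymp d^{-\beta}$ and
\[
\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \sup_{\{d\ge Rt^{-1/\nu}\}}\Bigl|\frac{t^\mu}{\chi}\Bigl(1-\frac wW\Bigr)-1\Bigr|=0 .
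\]
\end{enumerate}
\end{thm}

The two relations in \eqref{eq:mu} have a simple origin. A mode $t^{-\mu}d^{-\beta}$ solves the linearized equation near $\pa\om$ when $Q(\beta)=1-\mu$. It stays of size one on the moving layer $d\sim t^{-1/\nu}$ when $\beta=\nu\mu$. For $N\ge2$, every rate $\mu\in(0,1)$ occurs for some $\sigma$.

We now compare these results with earlier work. Solutions of \eqref{eq:u} with $m<0$ and bounded initial data go back to Daskalopoulos and del Pino \cite{DdP}; see also \cite{BV,V}. For zero boundary values, optimal regularity was proved by Jin and Xiong \cite{JX} in the fast diffusion range. For the porous medium equation it was proved, together with fine asymptotics, by Jin, Ros-Oton and Xiong \cite{JRX}. In \cite{JRX}, as in \cite{JTXZ}, the solution becomes comparable to the separable one, and the rates come from eigenvalues of the linearized operator. In our setting it never becomes comparable.

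For the Ricci flow on surfaces, Giesen and Topping \cite{GT} proved local convergence to the hyperbolic metric, with the rate $1/t$ when the initial metric lies below a multiple of the hyperbolic one. Uniqueness is due to Topping \cite{T}. For the Yamabe flow, see Schulz \cite{S}. Theorem \ref{thm:gen} gives the exact rate for initial metrics comparable to $d^{-2\sigma}|dx|^2$, $\sigma>1$, which do not satisfy the bound assumed in \cite{GT}. A continuum of data-dependent rates was found for the Cauchy problem near extinction by Fila, V\'azquez, Winkler and Yanagida \cite{FVWY}, using barriers in logarithmic time. That work is the closest in spirit to Section \ref{sec:rate}. We also use the weighted $L^1$ argument of Herrero and Pierre \cite{HP} and the sliding method of Berestycki and Nirenberg \cite{BN}.

Three questions are not settled here: the borderline case $p=-1$, data with $(2-N)\sigma>2$, and the exact coefficient of $t^{-1}\log t$ when $\mu=1$.

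Section \ref{sec:ex} proves well-posedness and Theorem \ref{thm:reg}. Section \ref{sec:rate} establishes the two-sided estimate for the relative error. Section \ref{sec:fine} identifies the boundary layer and the limits, and deduces Theorem \ref{thm:asy}. Constants $c,C$ may depend on $n,N,\sigma,\om$ and on the constants in \eqref{eq:w0}.

\section{Existence, uniqueness and optimal regularity}\label{sec:ex}

Let $\rho$ solve $-\Delta\rho=1$ in $\om$ with $\rho=0$ on $\pa\om$. By Hopf's lemma, $\rho\asymp d$ and $\rho+|\nabla\rho|^2\ge c$. The first lemma is classical in substance \cite{LN,LM}. We include a proof that covers all $N>0$.

\begin{lem}\label{lem:G}
Problem \eqref{eq:G} has a unique solution $G\in C^2(\om)\cap C(\ol\om)$. It satisfies $G/d\to1$ at $\pa\om$, and there is $\e_0\in(0,1)$ such that
\begin{equation}\label{eq:gradG}
\bigl||\nabla G|^2-1\bigr|\le CG^{\e_0}\quad\text{in }\om .
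\end{equation}
Moreover, $G$ is the decreasing limit, as $s\downarrow0$, of the solutions $G_s$ with boundary value $s$.
\end{lem}

\begin{proof}
For $\ell=\log G$ the equation is
\begin{equation}\label{eq:ell}
\Delta\ell+\Bigl(1-\frac N2\Bigr)|\nabla\ell|^2+\frac N2e^{-2\ell}=0 .
\end{equation}
The last term is strictly decreasing in $\ell$, so the comparison principle holds. The equation is semilinear in the unknown $G^{1-N/2}$, or in $\ell$ if $N=2$. For large $C$, the function $C\rho+s$ is a supersolution, and the constant $s$ is a subsolution. This gives $G_s$. For small $c$, the function $c(\rho-s)$ is a subsolution in $\{\rho>s\}$. Hence $G_s$ decreases to a solution $G$, and every solution satisfies $G\asymp d$.

Fix $K\ge1$ with $|\log(G/d)|\le K/2$. In a collar $\{d<d_0\}$, put
\[
r=d\pm s,\qquad \vartheta=K(r/d_0)^\e,\qquad \ell_\pm=\log r\pm\vartheta,
\]
where $\e K\le1$, $s$ is small, and only points with $r>0$ are considered. For $\ell_\pm$, the left side of \eqref{eq:ell} multiplied by $r^2$ equals
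\[
\frac N2\bigl(e^{\mp2\vartheta}-1\bigr)+O(\e\vartheta+r).
\]
Here $\vartheta\le2K$ and $r\le2d_0\vartheta$. So for small $\e$ and $d_0$, $\ell_+$ is a supersolution and $\ell_-$ is a subsolution. Comparing and letting $s\to0$ gives $|\log(G/d)|\le Cd^\e$. The ratio of two solutions therefore tends to $1$ at $\pa\om$, and uniqueness follows.

Finally, rescale on $B(x,d(x)/2)$. Both $G$ and $d$ then have uniform interior $C^2$ bounds. Interpolation gives $|\nabla G-\nabla d|\le Cd^{\e/2}$ near $\pa\om$, which implies \eqref{eq:gradG}.
\end{proof}

\begin{lem}\label{lem:bar}
Assume \eqref{eq:w0}. Every classical solution of \eqref{eq:w} satisfies
\begin{equation}\label{eq:bar}
w\le W,\qquad w\asymp\min\{d^\sigma,\ d/\sqrt t\}\qquad\text{in }\om\times(0,\infty).
\end{equation}
\end{lem}

\begin{proof}
Write $\mathcal P[w]=w_t-w^2\Delta w+\frac N2w|\nabla w|^2$. Each barrier below is strict, and is strictly ordered with $w$ on the parabolic boundary. So comparison follows by looking at a first contact point.

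For $\lambda>1$ and $W_s=(Nt)^{-1/2}G_s$, we have $\mathcal P[\lambda W_s]=\lambda(1-\lambda^2)\pa_tW_s>0$. Letting $\lambda\downarrow1$ and $s\downarrow0$ gives $w\le W$.

For $r=\rho+s$ and $\ol w=Cr^\sigma$, condition \eqref{eq:w0} gives
\[
\mathcal P[\ol w]=\sigma\ol w^3\Bigl[\frac1r+\Bigl(1-\frac{(2-N)\sigma}2\Bigr)\frac{|\nabla\rho|^2}{r^2}\Bigr]>0 .
\]
Hence $w\le C\rho^\sigma$.

In $\{\rho>s\}$, take $r=\rho-s$ and $\underline w=c\,r^\sigma(1+tr^\nu)^{-1/2}$. Then
\[
\underline w_t=-\frac{\underline w^3}{2c^2r^2},\qquad r|\nabla\underline w|+r^2|\Delta\underline w|\le C\underline w,
\]
with $C$ independent of $c$ and $s$. Thus $\mathcal P[\underline w]<0$ for small $c$. Letting $s\to0$ gives the lower bound.
\end{proof}

Let $\phi=u^m/m$, or $\phi=\log u$ if $m=0$. Then $u_t=\Delta\phi$ and $\phi_t=w^2\Delta\phi$. Wherever $w$ lies between two positive constants, the Krylov--Safonov and Schauder estimates bound all its derivatives in the interior \cite{K}. We will also use the following estimate near the initial time.

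\begin{lem}\label{lem:init}
Let $w$ solve the equation in \eqref{eq:w} in $B_r(x_0)\times(0,T]$ and be continuous up to $t=0$. Suppose that $w$ and the constant $b$ take values in $[\Lambda^{-1},\Lambda]$, and that $|w(\cdot,0)-b|\le\e$. Then
\[
|w(x_0,t)-b|\le C(n,N,\Lambda)\,(\e+t/r^2).
\]
\end{lem}

\begin{proof}
Let $\phi_b$ be the value of $\phi$ corresponding to $w=b$. Compare $\pm(\phi-\phi_b)$ with $C\e+Cr^{-2}(|x-x_0|^2+2n\Lambda^2t)$, which is a supersolution of $\pa_t-w^2\Delta$.
\end{proof}

\begin{lem}\label{lem:wp}
Under \eqref{eq:w0}, problem \eqref{eq:w} has exactly one classical solution. For all $i,k\ge0$,
\begin{equation}\label{eq:der}
|D^i\pa_t^kw|\le C_{i,k}\,w\,(w\sqrt t)^{-i}\,t^{-k}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Existence.} The problem with initial value $w_0+s$ and boundary value $s$ is uniformly parabolic, and has a classical solution \cite{LSU}. This solution lies above $c\rho^\sigma(1+t\rho^\nu)^{-1/2}$ and below $C(\rho+s^{1/\sigma})^\sigma$, by the barriers of Lemma \ref{lem:bar}. Interior estimates give a limit along a sequence $s\to0$. The limit takes the initial value by Lemma \ref{lem:init}, and the boundary value by the upper barrier.

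\emph{Uniqueness.} Let $w_1,w_2$ be solutions, with corresponding functions $u_j,\phi_j$. By \eqref{eq:bar}, $u_j\le C_T\,d^{-\sigma(1+N/2)}$ for $t\le T$, and
\[
|\phi_1-\phi_2|\le\max\{w_1^2,w_2^2\}\,|u_1-u_2|\le C\rho^2|u_1-u_2| .
\]
Kato's inequality gives $\pa_t|u_1-u_2|\le\Delta|\phi_1-\phi_2|$ in distributions. Test this with $(\rho-s)_+^K$, where $K=3+\sigma(1+N/2)$, and let $s\to0$. We obtain
\[
\int_\om|u_1-u_2|(t)\,\rho^K\le C\int_0^t\!\int_\om|u_1-u_2|\,\rho^K ,
\]
and all the integrals are finite. Gronwall's inequality gives $u_1=u_2$.

\emph{Derivative bounds.} Fix $(x_0,t_0)$. Put $w_*=\min\{d(x_0)^\sigma,d(x_0)/\sqrt{t_0}\}$ and $r=w_*\sqrt{t_0}\le d(x_0)$. The function $w(x_0+r\xi,t_0s)/w_*$ solves the same equation. By \eqref{eq:bar}, it is comparable to $1$ for $|\xi|\le1/2$ and $1/2\le s\le2$. The interior estimates now give \eqref{eq:der}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
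For $p<-1$ we have the dictionary
\begin{equation}\label{eq:dict}
v=w^\alpha,\quad U=W^\alpha,\quad N=\frac{2(p+1)}{p-1},\quad \sigma=\frac{1-p}2,\quad \nu=-(p+1).
\end{equation}
In particular $(2-N)\sigma=2$, so \eqref{eq:v0} is a case of \eqref{eq:w0}. Existence, uniqueness and the two-sided bound follow from Lemmas \ref{lem:bar} and \ref{lem:wp}.

By \eqref{eq:der}, $w(\cdot,t)$ is Lipschitz on $\ol\om$ with constant $L=Ct^{-1/2}$. Also $f=t^k\pa_t^kv(\cdot,t)$ satisfies $|f|\le Cw^\alpha$ and $|\nabla f|\le CLw^{\alpha-1}$. If $L|x-x'|\le w(x,t)/2$, the segment $[x,x']$ lies in $\om$ and $w\ge w(x,t)/2$ on it. Then
\[
|f(x)-f(x')|\le C(L|x-x'|)^\alpha .
\]
Otherwise $w\le3L|x-x'|$ at both points, and the same inequality holds. This proves the H\"older estimate.

For optimality, choose points $x_j$ with $d_j=d(x_j)\to0$ rapidly, and points $x_j'$ with $|x_j-x_j'|=3Md_j^\sigma$. Here $M$ is a large constant. Since $\sigma>1$, we have $Md_j^\sigma\ll d_j$. Take $w_0=g\,d^\sigma$, where $g\in C(\om)$ satisfies $1\le g\le2$ and
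\[
g=2\ \text{ on }B(x_j,Md_j^\sigma),\qquad g=1\ \text{ on }B(x_j',Md_j^\sigma)
\]
for all large $j$. For such $j$, the solution $d_j^{-\sigma}w(x_j+d_j^\sigma\xi,t)$ is comparable to $1$ on $B_{4M}\times[0,1]$, with constants independent of $M$. By Lemma \ref{lem:init},
\[
d_j^{-\sigma}w(x_j,1)=2+O(M^{-2})+o(1),\qquad d_j^{-\sigma}w(x_j',1)=1+O(M^{-2})+o(1).
\]
For large $M$ this gives $v(x_j,1)-v(x_j',1)\ge c\,|x_j-x_j'|^\alpha$.
\end{proof}

\section{Two-sided estimates for the relative error}\label{sec:rate}

Introduce the variables
\[
\tau=\log t,\qquad \eta=G(x)e^{\tau/\nu},\qquad y=\log(W/w)\ge0,\qquad h=\int_0^ye^{(\frac N2-1)s}\,ds .
\]
Note that $\eta^{-\beta}=t^{-\mu}G^{-\beta}$. Substituting $w=We^{-y}$ in \eqref{eq:w} and using \eqref{eq:G}, we get
\[
e^{2y}\Bigl(y_\tau+\frac12\Bigr)=\frac12+\cL y+\frac{N-2}{2N}G^2|\nabla y|^2 .
\]
In terms of $h$, this is
\begin{equation}\label{eq:h}
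Ah_\tau=\cL h-Bh,\qquad A=e^{2y},\qquad B=\frac{e^{(\frac N2-1)y}(e^{2y}-1)}{2h}.
\end{equation}
Both $A$ and $B$ are smooth positive functions of $y$, equal to $1$ at $y=0$. We view them as given coefficients and set
\[
\tH=A\pa_\tau-\cL+B,\qquad \cH=\pa_\tau-\cL+1 .
\]

For fixed $R>0$ and $T$, the set $\{\eta>R,\ \tau<T\}$ is relatively compact in $\om\times\R$, because it is empty for very negative $\tau$. Its parabolic boundary lies in $\{\eta=R\}$. As $A,B>0$, the comparison principle for $\tH$ in $\{\eta>R\}$ only requires an ordering on $\{\eta=R\}$.

From \eqref{eq:G} and \eqref{eq:gradG}, for $\gamma>0$,
\begin{equation}\label{eq:LG}
\cL G^{-\gamma}=\frac\gamma N\Bigl[\Bigl(\gamma+\frac N2-1\Bigr)|\nabla G|^2+\frac N2\Bigr]G^{-\gamma}
=\bigl(Q(\gamma)+O(G^{\e_0})\bigr)G^{-\gamma}.
\end{equation}
By \eqref{eq:bar},
\begin{equation}\label{eq:y}
e^y\asymp1+\eta^{-\nu/2}.
\end{equation}
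Fix $r\in(0,1)$ such that $y\ge1$ on $\{\eta\le r\}$. On $\{\eta\ge r\}$ the function $y$ is bounded. Hence on this set
\[
h\asymp y,\qquad A\asymp B\asymp1,\qquad |A-1|+|B-1|\le Ch .
\]

\begin{lem}\label{lem:rough}
There are $\e_1\in(0,\beta)$ and $L>0$ such that $c\eta^{-L}\le h\le C\eta^{-\e_1}$ in $\{\eta\ge r\}$.
\end{lem}

\begin{proof}
By \eqref{eq:LG},
\[
\eta^\gamma\,\tH\eta^{-\gamma}=B-\frac{A\gamma}\nu-\frac\gamma N\Bigl[\Bigl(\gamma+\frac N2-1\Bigr)|\nabla G|^2+\frac N2\Bigr].
\]
In $\{\eta\ge r\}$, this is positive for small $\gamma$ and negative for large $\gamma$. Since $h\asymp1$ on $\{\eta=r\}$, the comparison principle applies.
\end{proof}

Consequently, for any smooth function $f$,
\begin{equation}\label{eq:err}
|\tH f-\cH f|\le C\eta^{-\e_1}(|f|+|f_\tau|)\quad\text{in }\{\eta\ge r\}.
\end{equation}
We next construct the spatial profiles of the barriers.

\begin{lem}\label{lem:chi}
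Let $\gamma>\max\{0,1-N\}$ and $g\in C(\pa\om)$. There is a unique solution of $\cL\chi=Q(\gamma)\chi$ in $\om$ such that $G^\gamma\chi$ extends continuously to $\ol\om$ with boundary values $g$. If $g>0$, then $\chi\asymp G^{-\gamma}$.
\end{lem}

We write $\chi_\gamma$ for the solution with $g=1$.

\begin{proof}
We have $Q(\gamma)>0$, and $Q(\gamma-\e)<Q(\gamma)$ for a small $\e<\min\{\e_0,\gamma\}$. By \eqref{eq:LG}, for large $M$ the function $\Gamma=G^{-\gamma+\e}+M$ satisfies
\[
(\cL-Q(\gamma))\Gamma\le-cG^{-\gamma+\e}\quad\text{in }\om .
\]
If $g\in C^2(\ol\om)$, then $|(\cL-Q(\gamma))(gG^{-\gamma})|\le CG^{-\gamma+\e}$. Solve the Dirichlet problem with data $gG^{-\gamma}$ on an exhaustion of $\om$ and pass to the limit. This gives a solution with $|\chi-gG^{-\gamma}|\le C\Gamma$, which has the required boundary behavior.

By the strong maximum principle, $\chi_\gamma>0$, and so $\chi_\gamma\asymp G^{-\gamma}$. The maximum principle also gives
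\[
(\min_{\pa\om}g)\,\chi_\gamma\le\chi\le(\max_{\pa\om}g)\,\chi_\gamma
\]
for every solution with boundary values $g$. This yields uniqueness, the last assertion, and existence for continuous $g$ by approximation.
\end{proof}

\begin{lem}\label{lem:HE}
There are positive functions $H^+,H^-,E$ and constants $R_0,\e'>0$ such that, in $\{\eta\ge R_0\}$,
\begin{equation}\label{eq:HE}
H^\pm\asymp\eta^{-\beta}+\omega(t),\qquad \pm\tH H^\pm\ge-CE,\qquad \tH E\le-cE,\qquad E\le C\eta^{-\e'}H^\pm .
\end{equation}
If $\mu<1$, one may take $H^+=H^-=e^{-\mu\tau}\chi$, where $\chi$ is any solution from Lemma \ref{lem:chi} with $\gamma=\beta$ and $g>0$.
\end{lem}

\begin{proof}
Put $P(\gamma)=Q(\gamma)+\gamma/\nu-1$. Then $P(\beta)=0$ and $P>0$ on $(\beta,\infty)$. Since $G$ is bounded, $e^{-\tau}\le C\eta^{-\nu}$. So we may assume that $\eta\ge1$ and $\tau\ge1$. We go through the three cases in \eqref{eq:cases}.

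\emph{Case $\mu<1$.} Take $H^\pm=e^{-\mu\tau}\chi\asymp\eta^{-\beta}$. This dominates $\omega(t)$, and $\cH H^\pm=0$. With $\e=\e_1/2$, take
\begin{equation}\label{eq:E}
E=e^{-(\beta+\e)\tau/\nu}\chi_{\beta+\e}\asymp\eta^{-\beta-\e}.
\end{equation}
Then $\cH E=-P(\beta+\e)E$. Now \eqref{eq:HE} follows from \eqref{eq:err} for large $R_0$.

\emph{Case $\mu=1$.} Here $Q(\beta)=0$ and $Q<0$ on $(0,\beta)$. We first construct $\chi^\pm\asymp G^{-\beta}$ and constants $c_\pm>0$ with
\[
\cL\chi^+\le c_+,\qquad \cL\chi^-\ge c_-\qquad\text{in }\om .
\]
Fix $0<\e_2<\min\{\e_0,\beta\}$ and put $\psi^\pm=G^{-\beta}\pm G^{-\beta+\e_2}$. By \eqref{eq:LG}, $\cL\psi^\pm\to\mp\infty$ at $\pa\om$. So we may take $\chi^+=\psi^+$.

Choose $T$ such that $\cL\psi^-\ge1$ on $\{\psi^-\ge T\}$. Let $\Theta$ be a smooth convex function which equals $1$ on $(-\infty,T]$ and has slope $1$ on $[T+1,\infty)$. Then $\cL\Theta(\psi^-)\ge0$ in $\om$, and $\cL\Theta(\psi^-)\ge1$ outside the compact set $K=\{\psi^-\le T+1\}$. Choose $0\le\zeta\in C_c^\infty(\om)$ with $\cL\zeta>0$ on $K$; for instance, let $\zeta=e^{Mx_1}$ near $K$ with $M$ large. Then $\chi^-=\Theta(\psi^-)+s\zeta$ works for small $s>0$.

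Now let $H^\pm=e^{-\tau}(\chi^\pm+c_\pm\tau)$. Then $\pm\cH H^\pm\ge0$ and $|H^\pm_\tau|\le CH^\pm$. Define $E$ by \eqref{eq:E}. Since $\e_1=2\e$,
\[
\tau e^{-\tau}\eta^{-\e_1}=\tau e^{-\e\tau/\nu}\,G^{\beta-\e}\,\eta^{-\beta-\e}\le C\eta^{-\beta-\e}.
\]
Thus $\eta^{-\e_1}H^\pm\le CE$, and \eqref{eq:HE} follows from \eqref{eq:err}.

\emph{Case $\mu>1$.} Take
\[
H^\pm=\eta^{-\beta}+e^{-\tau},\qquad E=\eta^{-\beta-\e}+e^{-(1+\e)\tau},
\]
with a small $\e\in(0,\e_1)$. By the weighted arithmetic-geometric mean inequality,
\[
\eta^{-a_1}e^{-a_2\tau}\le E\qquad\text{whenever }a_1,a_2\ge0\text{ and }\frac{a_1}{\beta+\e}+\frac{a_2}{1+\e}\ge1 .
\]
Let $\theta=\min\{\e_0,\beta\}$. Then $G^{\e_0}\eta^{-\beta}\le C\eta^{-(\beta-\theta)}e^{-\theta\tau/\nu}$. Because $\beta>\nu$, we have $(\beta-\theta)/\beta+\theta/\nu>1$. So, for small $\e$,
\[
G^{\e_0}\eta^{-\beta}+\eta^{-\beta-\e_1}+\eta^{-\e_1}e^{-\tau}\le CE .
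\]
By \eqref{eq:LG}, $\cH\eta^{-\gamma}=(-P(\gamma)+O(G^{\e_0}))\eta^{-\gamma}$. Together with \eqref{eq:err}, this gives
\[
|\tH H^\pm|\le CE,\qquad \tH E\le-\min\{P(\beta+\e),\e\}E+C\eta^{-\e}E .
\]
Finally, $E\le(\eta^{-\e}+C\eta^{-\e\nu})H^\pm$. Hence \eqref{eq:HE} holds for large $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(i)]
Well-posedness is Lemma \ref{lem:wp}. By \eqref{eq:HE}, there is $M$ such that
\begin{equation}\label{eq:supersub}
\tH(H^+-ME)\ge0\ge\tH(H^-+ME)\quad\text{in }\{\eta\ge R_0\}.
\end{equation}
Fix $R\ge R_0$ with $ME\le H^\pm/2$ in $\{\eta\ge R\}$. On $\{\eta=R\}$, both barriers are comparable to $1$, and so is $h$ by Lemma \ref{lem:rough}. The comparison principle gives
\begin{equation}\label{eq:main}
h\asymp\eta^{-\beta}+\omega(t)\quad\text{in }\{\eta\ge R\}.
\end{equation}
In $\{\eta\le R\}$ we have $y\ge c$, by Lemma \ref{lem:rough} and the choice of $r$. Since $1-w/W\asymp\min\{1,y\}$ and $G\asymp d$, the assertion follows.
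\end{proof}

\section{The boundary layer and fine asymptotics}\label{sec:fine}

We begin with the case in which the layer is negligible in the interior.

\begin{proof}[Proof of Theorem \ref{thm:gen}(ii)]
Here $\beta<1-N$. So the measure $d\pi=G^{-N}dx$ is finite, and $G^{-\beta}\in L^1(\pi)$. The operator $\cL=N^{-1}G^N\operatorname{div}(G^{2-N}\nabla\,\cdot\,)$ is symmetric with respect to $\pi$.

Put $z=\int_0^ye^{(1+N/2)s}\,ds$, so that $z_\tau=Ah_\tau$. By \eqref{eq:h}, in $\{\eta\ge1\}$,
\[
z=h+O(h^2),\qquad z_\tau+z=\cL h+O(h^2).
\]
Let $\psi=\zeta(\eta)$, where $\zeta$ is smooth, $\zeta=0$ on $(0,1]$ and $\zeta=1$ on $[2,\infty)$. Then $\psi_\tau$ and $\cL\psi$ are bounded and supported in $\{1\le\eta\le2\}$. By \eqref{eq:main}, the quantity $I(\tau)=e^\tau\int z\psi\,d\pi$ satisfies
\[
|I'(\tau)|\le Ce^\tau\int_{\{\eta\ge1\}}\bigl(\eta^{-\beta}+e^{-2\tau}\bigr)\,d\pi\le C\bigl(e^{-(\mu-1)\tau}+e^{-\tau}\bigr).
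\]
Hence $I(\tau)$ has a limit $I_\infty$.

Let $\tau_j\to\infty$. By \eqref{eq:main} and interior estimates, a subsequence of $e^{\tau_j+\tau}h(x,\tau_j+\tau)$ converges locally uniformly to a solution of $f_\tau=\cL f$ in $\om\times\R$ with $f\asymp1$. By dominated convergence, $\int f(\cdot,\tau)\,d\pi=I_\infty$ for every $\tau$. It remains to show that $f$ is constant.

Since $Q(\beta)<0$, there are $\e>0$ and a compact set $K\subset\om$ with $\cL G^{-\beta}\le-\e G^{-\beta}$ in $\om\setminus K$. Let $M_K=\sup_{K\times\R}f$. The maximum principle gives
\[
f\le M_K+Ce^{-\e(\tau-\tau_1)}G^{-\beta}\quad\text{in }(\om\setminus K)\times(\tau_1,\infty).
\]
Letting $\tau_1\to-\infty$ shows that $f\le M_K$ everywhere. A limit of time translates of $f$ attains the value $M_K$ at a point of $K\times\{0\}$. By the strong maximum principle, this limit equals $M_K$ for $\tau\le0$. Therefore $M_K\,\pi(\om)=I_\infty$, which forces $f\equiv I_\infty/\pi(\om)>0$.
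\end{proof}

The layer itself is described by a problem in the half-space $\{x_n>0\}$. There we use the notation of Section \ref{sec:rate} with $G=x_n$, so that $W=x_n/\sqrt{Nt}$ and $\eta=x_nt^{1/\nu}$. Let $\mathcal S$ be the class of positive solutions of the equation in \eqref{eq:w} in $\{x_n>0,\ t>0\}$ which satisfy, with some constants,
\begin{equation}\label{eq:S}
1-e^{-y}\asymp\min\{1,\eta^{-\beta}\},\qquad e^y\asymp1+\eta^{-\nu/2},\qquad \Bigl|\frac w{x_n^\sigma}-1\Bigr|\le C\eta^{\nu/3}\ \text{ for }\eta\le1 .
\end{equation}
Equation \eqref{eq:h} for $y$ and the bounds \eqref{eq:S} are invariant under tangential translations and under the dilations $(x,t)\mapsto(cx,c^{-\nu}t)$. These maps act transitively on each level set of $\eta$. By interior estimates, the elements of $\mathcal S$ with fixed constants form a compact family. So a sequence of points along which $\eta$ stays in a compact subset of $(0,\infty)$ may be assumed to converge, after replacing the solutions by limits of their images.

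\begin{lem}\label{lem:liou}
The class $\mathcal S$ has at most one element. Such an element has the form $w=WF(\eta)$, and $\eta^\beta(1-F(\eta))$ tends to a limit $\kappa>0$ as $\eta\to\infty$.
\end{lem}

\begin{proof}
Let $y_1,y_2$ correspond to two elements of $\mathcal S$. For $\lambda\ge1$ put $y^\lambda(x,t)=y_2(x,\lambda^2t)$. This again solves \eqref{eq:h}; let $h^\lambda$ be the associated function. The last bound in \eqref{eq:S} gives
\begin{equation}\label{eq:near}
y_1-y^\lambda\to\log\lambda\quad\text{as }\eta\to0,
\end{equation}
uniformly for $\lambda$ in bounded sets.

\emph{Step 1: the far region.} The difference $D=h^\lambda-h_1$ solves a linear equation
\[
e^{2y^\lambda}D_\tau=\cL D-\widetilde BD .
\]
As $\eta\to\infty$, the functions $h^\lambda$, $h_1$ and $\pa_\tau h_1$ tend to $0$ uniformly in $\lambda\ge1$, by \eqref{eq:S} and interior estimates. So there is $R$, independent of $\lambda$, such that $\widetilde B\ge1/2$ in $\{\eta\ge R\}$.

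We claim that $D\le0$ on $\{\eta=R\}$ implies $D\le0$ in $\{\eta\ge R\}$. If not, the positive supremum of $D$ over this set is approached with $\eta$ bounded. By the compactness noted above, we may assume that it is attained. The maximum point lies in $\{\eta>R\}$, which contradicts the equation for $D$.

\emph{Step 2: sliding.} For large $\lambda$ we have $y^\lambda\le y_1$ everywhere. Indeed, the second bound in \eqref{eq:S} gives this in $\{\eta\le r_0\}$ for a fixed small $r_0$, and the first bound gives it in $\{\eta\ge r_0\}$. Let $\lambda^*$ be the infimum of all $\lambda\ge1$ with $y^\lambda\le y_1$, and suppose that $\lambda^*>1$.

By \eqref{eq:near}, there is $r_1\in(0,R)$ such that $y^\lambda<y_1$ in $\{\eta\le r_1\}$ for all $\lambda$ near $\lambda^*$. On $\{r_1\le\eta\le R\}$, the infimum of $y_1-y^{\lambda^*}$ is positive. Otherwise, after passing to limits, two ordered solutions would touch at an interior point. By the strong maximum principle they would agree at all earlier times, contrary to \eqref{eq:near}.

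Since $\pa_\tau y_2$ is bounded where $\eta$ lies in a compact subset of $(0,\infty)$, it follows that $y^\lambda\le y_1$ in $\{\eta\le R\}$ for some $\lambda\in(1,\lambda^*)$. Step 1 extends this inequality to all $\eta$, a contradiction. Thus $y_2\le y_1$, and by symmetry $y_1=y_2$.

\emph{Step 3: the tail.} By uniqueness and invariance, $y$ depends only on $\eta$. In the variable $s=\log\eta$, equation \eqref{eq:h} becomes
\[
\frac1N\bigl(h''+(1-N)h'\bigr)-\frac A\nu h'-Bh=0,\qquad |A-1|+|B-1|=O(e^{-\beta s})\ \text{ as }s\to\infty .
\]
The limiting equation has the characteristic root $-\beta$ and one positive root. A second order linear equation with integrable perturbations of its coefficients and distinct real limiting roots has a basis of solutions asymptotic to the corresponding exponentials \cite[Chapter 3, Section 8]{CL}. Since $h\asymp e^{-\beta s}$, we conclude that $e^{\beta s}h\to\kappa>0$. Finally, $(1-F)/h\to1$.
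\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(iii)]
Let $t_j\to\infty$ and $x_j\in\pa\om$. Let $O_j$ be an orthogonal map taking $e_n$ to the inner normal at $x_j$. Define
\[
\delta_j=\bigl(a(x_j)^2t_j\bigr)^{-1/\nu},\qquad w_j(\xi,s)=\frac{w(x_j+\delta_jO_j\xi,\ t_js)}{a(x_j)\,\delta_j^\sigma}.
\]
Each $w_j$ solves the equation in \eqref{eq:w}. By Lemma \ref{lem:G}, the same rescaling of $W$ converges to $\xi_n/\sqrt{Ns}$. By \eqref{eq:bar}, a subsequence of $w_j$ converges locally smoothly in $\{\xi_n>0,\ s>0\}$.

The limit satisfies the first two bounds in \eqref{eq:S}, by part (i) and \eqref{eq:y}. For the third, note that $w_j(\cdot,0)\to\xi_n^\sigma$ locally uniformly. Fix a point with $\eta\le1$, rescale so that $\xi_n=1$, and apply Lemma \ref{lem:init} on a ball of radius $\theta\le1/2$. In the limit this gives the error $C(\theta+\eta^\nu/\theta^2)$. The choice $\theta=\eta^{\nu/3}/2$ yields the third bound.

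So $\mathcal S$ is nonempty, and by Lemma \ref{lem:liou} every such limit equals $WF(\eta)$. The profile $F$ does not depend on $n$, since it defines an element of $\mathcal S$ in every dimension. This proves the convergence in (iii) on sets where $d\,t^{1/\nu}$ stays in a compact subset of $(0,\infty)$. If $d\,t^{1/\nu}\to0$, both $w/W$ and $F$ tend to $0$. If $d\,t^{1/\nu}\to\infty$ and $t\to\infty$, both tend to $1$. Hence the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(iv)]
Lemma \ref{lem:chi} provides $\chi$, since $Q(\beta)=1-\mu$ and $G/d\to1$ at $\pa\om$. Put $H=e^{-\mu\tau}\chi$. By Lemma \ref{lem:HE}, \eqref{eq:supersub} holds with $H^\pm=H$.

We need one more barrier, which decays faster than $H$. Choose $\gamma$ with $\max\{0,1-N\}<\gamma<\beta$, and set
\[
\e=\frac{Q(\beta)-Q(\gamma)}2>0,\qquad J=e^{-(\mu+\e)\tau}\chi_\gamma .
\]
Then $\cH J=\e J$ and $J\le Ce^{-\e\tau}H$. By \eqref{eq:err}, $\tH J\ge0$ in $\{\eta\ge R\}$ for all large $R$.

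Fix $\theta\in(0,1/4)$, and take $R$ so large that $ME\le\theta H$ in $\{\eta\ge R\}$. On $\{\eta=R\}$, we have
\[
H=R^{-\beta}\bigl(\kappa a^{-2\mu}+o(1)\bigr)\quad\text{as }\tau\to\infty .
\]
By part (iii) and the tail of $F$, for every sufficiently large $R$ there is $\tau_0$ such that
\[
|h/H-1|\le2\theta\quad\text{on }\{\eta=R,\ \tau\ge\tau_0\}.
\]
The remaining part of $\{\eta=R\}$ is compact, and $J>0$ there. So for some $M'$,
\[
\frac{1-2\theta}{1+\theta}\,(H+ME)-M'J\le h\le\frac{1+2\theta}{1-\theta}\,(H-ME)+M'J
\]
holds on $\{\eta=R\}$. By the comparison principle, it holds in $\{\eta\ge R\}$. Dividing by $H$, we obtain
\[
\limsup_{\tau\to\infty}\ \sup_{\{\eta\ge R\}}|h/H-1|\le C\theta .
\]
Since $1-w/W=h(1+O(h))$, $h\le CR^{-\beta}$ in $\{\eta\ge R\}$, and $G\asymp d$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Under \eqref{eq:dict}, the relations \eqref{eq:mu} reduce to \eqref{eq:mup}. Also,
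\[
1-\frac vU=1-\Bigl(\frac wW\Bigr)^\alpha\asymp1-\frac wW,
\]
and the ratio of the two sides tends to $\alpha$ as $w/W\to1$. So (i) and (ii) follow from Theorem \ref{thm:gen}(i) and (ii).

For (iii), apply Theorem \ref{thm:gen}(iv) with $a=a_0^{(1-p)/2}$, and put $\Psi=\alpha S\chi$. Since $S=(G/\sqrt N)^\alpha$ and $2\alpha=2-N$, we have
\[
S^{1-p}\Delta(S\chi)=S\Bigl(\cL\chi-\frac\chi{1-p}\Bigr).
\]
Thus $\cL\chi=(1-\mu)\chi$ is equivalent to the stated equation for $\Psi$. The boundary condition holds with $\kappa_p=\alpha N^{-\alpha/2}\kappa$, and uniqueness follows from Lemma \ref{lem:chi}.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{Positivity, local smoothing, and Harnack inequalities for very fast diffusion equations}, Adv. Math. 223 (2010), 529--578.

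\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem{DdP} P. Daskalopoulos and M. del Pino, \emph{On nonlinear parabolic equations of very fast diffusion}, Arch. Rational Mech. Anal. 137 (1997), 363--380.

\bibitem{FVWY} M. Fila, J. L. V\'azquez, M. Winkler and E. Yanagida, \emph{Rate of convergence to Barenblatt profiles for the fast diffusion equation}, Arch. Ration. Mech. Anal. 204 (2012), 599--625.

\bibitem{GT} G. Giesen and P. M. Topping, \emph{Existence of Ricci flows of incomplete surfaces}, Comm. Partial Differential Equations 36 (2011), 1860--1880.

\bibitem{GL} C. Gui and F.-H. Lin, \emph{Regularity of an elliptic problem with a singular nonlinearity}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 1021--1029.

\bibitem{HP} M. A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

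\bibitem{JRX} T. Jin, X. Ros-Oton and J. Xiong, \emph{Optimal regularity and fine asymptotics for the porous medium equation in bounded domains}, J. Reine Angew. Math. 809 (2024), 269--300.

\bibitem{JTXZ} T. Jin, X. Tu, J. Xiong and Z. Zheng, \emph{Optimal regularity and fine asymptotics for very fast diffusion equations in bounded domains}, arXiv:2608.28984.

\bibitem{JTXZ2} T. Jin, X. Tu, J. Xiong and Z. Zheng, \emph{Schauder estimates for the linearized very fast diffusion equations in bounded domains}, arXiv:2608.28983.

\bibitem{JX} T. Jin and J. Xiong, \emph{Optimal boundary regularity for fast diffusion equations in bounded domains}, Amer. J. Math. 145 (2023), 151--219.

\bibitem{K} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

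\bibitem{LM} A. C. Lazer and P. J. McKenna, \emph{On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc. 111 (1991), 721--730.

\bibitem{LN} C. Loewner and L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}, in: Contributions to Analysis, Academic Press, 1974, 245--272.

\bibitem{S} M. B. Schulz, \emph{Instantaneously complete Yamabe flow on hyperbolic space}, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 190.

\bibitem{T} P. M. Topping, \emph{Uniqueness of instantaneously complete Ricci flows}, Geom. Topol. 19 (2015), 1477--1492.

\bibitem{V} J. L. V\'azquez, \emph{Smoothing and decay estimates for nonlinear diffusion equations}, Oxford University Press, 2006.

\end{thebibliography}

\end{document}
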